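\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\bE}{\mathbf E}
\newcommand{\bP}{\mathbf P}
\newcommand{\X}{\mathscr X}
\newcommand{\HH}{\mathscr H}
\newcommand{\ub}{\bar u}
\newcommand{\ve}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\one}{\mathbf 1}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\begin{document}

\title[The stiffness of a rough contact]{The load--separation law and the contact stiffness in the Signorini problem with a Gaussian rough obstacle}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We determine how the mean separation and the stiffness of an elastic half-space pressed against a self-affine Gaussian surface depend on the load, uniformly in the short-wavelength cutoff. At a small load $p$ the stiffness is $p\,(\sqrt{2\log(1/p)}+O(1))$. For a punch of finite size with Hurst exponent $H$ it follows instead a power law with exponent $1/(1+H)$.
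\end{abstract}

\maketitle

\tableofcontents

\section{Introduction and statement of the results}\label{S:intro}

The subject of this paper is the relation between load and separation in the Signorini problem
\begin{equation}\label{sig}
\min\big\{u-h,\ (-\Delta)^{1/2}u+p\big\}=0\qquad\text{in }\R^2,
\end{equation}
where $p>0$ is a constant and the obstacle $h$ is a continuous, centred, stationary Gaussian field. This is the standard model of an elastic half-space pressed without friction against a rigid rough surface, see \cite{J,PDM}. The function $u$ describes the deformed boundary of the half-space, $u-h$ is the gap, and $(-\Delta)^{1/2}u+p$ is the contact pressure, whose mean is the load $p$. The \emph{mean separation} and the \emph{contact stiffness} are
\[
\ub(p)=\E\,[u(0)-h(0)],\qquad K(p)=-\frac1{\ub'(p)} .
\]
The function $\ub$ is convex, and all statements about $K$ hold for both one-sided derivatives. By an observation of Barber \cite{Ba}, $K$ is proportional to the electrical and to the thermal conductance of the interface.

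We normalise $\E h(0)^2=1$, and we assume that for some $M\ge1$ and $\beta>0$
\begin{equation}\label{hyp}
M^{-1}\omega(|x|)\le \|h(x)-h(0)\|_{L^2(\PP)}\le M\omega(|x|),\qquad |\E\, h(0)h(x)|\le M|x|^{-\beta}.
\end{equation}
Here $\omega$ is continuous, $\omega=1$ on $[1,\infty)$, and for some $H\in(0,1)$ the function $r^{-H}\omega(r)$ is positive and non-decreasing on $(0,1]$. Isotropy is not required. A constant is \emph{universal} if it depends only on $H$, $M$ and $\beta$. The symbols $c$, $C$, $O(\cdot)$ and $\asymp$ refer to such constants.

The main example is the self-affine surface with Hurst exponent $H$ and shortest wavelength $b\in[0,1]$. Its spectral density is proportional to $\min\{1,|q|^{-2-2H}\}$ for $|q|\le 1/b$, and vanishes elsewhere. The Bessel function bounds $1-J_0(z)\asymp\min\{1,z^2\}$ and $|J_0(z)|\le z^{-1/2}$ show that \eqref{hyp} holds with $\beta=1/2$, with $M$ independent of $b$, and with
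\begin{equation}\label{model}
\omega(r)=\min\{1,\ r^H,\ \sigma r\},\qquad \sigma=b^{H-1}.
\end{equation}
The number $\sigma$ is comparable to the root mean square slope. It is infinite in the fractal case $b=0$.

Our main result concerns small loads. For $t\ge1$ let $a(t)\in(0,1]$ be defined by $\omega(a(t))=1/t$.

\begin{theorem}\label{T:small}
Assume \eqref{hyp}. There is a universal $p_0\in(0,1)$ such that for $0<p\le p_0$ one has $\ub=\ub(p)\ge 1$ and
\begin{equation}\label{main}
p\asymp \frac{e^{-\ub^2/2}}{\ub^{2}\,a(\ub)},\qquad\qquad \Big|\frac{K(p)}{p}-\ub\Big|\le C .
\end{equation}
In particular, $K(p)=p\,\big(\sqrt{2\log(1/p)}+O(1)\big)$.
\end{theorem}

In physical units the second relation reads $K=p\,\big(\ub/h_{\rm rms}^2+O(1/h_{\rm rms})\big)$. For the modulus \eqref{model} the first one becomes
\begin{equation}\label{main2}
p\asymp \min\big\{\ub^{\frac1H-1},\ \sigma\big\}\ \frac{e^{-\ub^2/2}}{\ub}.
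\end{equation}
The next result covers all remaining loads.

\begin{theorem}\label{T:large}
Assume \eqref{hyp} with $\omega$ as in \eqref{model}. If $p_0\le p\le\sigma$, then
\[
\ub(p)\asymp p^{-\frac H{1-H}},\qquad K(p)\asymp p^{\frac1{1-H}} .
\]
If $p\ge\sigma$, then
\[
c\,e^{-Cp^2/\sigma^2}\le b^{-H}\ub(p)\le C e^{-cp^2/\sigma^2},\qquad c\,e^{cp^2/\sigma^2}\le b\,K(p)\le Ce^{Cp^2/\sigma^2}.
\]
\end{theorem}

The picture is different for a body of finite size. Let a rigid punch, whose face is the graph of $h$ over a closed disc $D$, be pushed into the half-space to a depth $d$ beyond first contact. The pressure is the measure $\mu\ge0$ on $D$ such that
\begin{equation}\label{punch}
G\mu(x):=\int\frac{d\mu(x')}{2\pi|x-x'|}\ \ge\ h(x)-\max_Dh+d\qquad\text{on }D,
\end{equation}
with equality on the support of $\mu$. The force is $F(d)=\mu(D)$ and the stiffness is $F'(d)$.

\begin{theorem}\label{T:punch}
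Suppose that on $\{|q|\ge1\}$ the spectral measure of $h$ has a density comparable to $|q|^{-2-2H}$, where $0<H<1$. Then, almost surely, as $d\to0$,
\[
F(d)=d^{\,1+\frac1H+o(1)},\qquad F'(d)=F(d)^{\frac1{1+H}+o(1)} .
\]
\end{theorem}

Three competing laws have been proposed for small loads. The asperity models of Greenwood and Williamson \cite{GW} and of Bush, Gibson and Thomas \cite{BGT} replace the surface by independent Hertzian bumps. The latter model gives $p\propto\sigma\,\ub^{-1}e^{-\ub^2/2}$, which has no limit as $b\to0$. Persson's multiscale theory \cite{Pe1,Pe2} gives instead an exponential law $p\propto e^{-\ub/u_0}$, that is $K=p/u_0$, with $u_0$ insensitive to $b$. This is supported by the simulations in \cite{ASR,CPM}, but the theory rests on unproved assumptions, see \cite{MG,DPM}. Pohrt and Popov \cite{PP} found numerically that $K$ is a sublinear power of the load. Scaling arguments for the exponent $1/(1+H)$ were given in \cite{PPF} and \cite{Pa}, and the second of these papers attributes the power law to the finite size of the sample. Further numerical comparisons are in \cite{PDM,PHC}, and a recent approximate theory of the mean gap is in \cite{Z}. On the rigorous side, Barber \cite{Ba} used the comparison principle to show that fine scales of small amplitude have little effect on the stiffness. We know of no proof of any of the three laws for the elastic problem itself.

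Our theorems decide between them. In an infinite system $K/p$ is unbounded as $p\to0$, so the exponential law is not asymptotically correct. However, the linear stiffness law fails only by the factor $\sqrt{\log(1/p)}$, which merely doubles between $p=10^{-1}$ and $p=10^{-4}$, and the predicted insensitivity to $b$ is true. By \eqref{main2} the asperity formula has the correct Gaussian factor, but its prefactor has the right order only when $\ub\gtrsim b^{-H}$. A sublinear power law does not occur in an infinite system, while for a finite fractal punch it holds with the exponent $1/(1+H)$. We do not identify the constant in \eqref{main2}, and we do not treat the marginal case $H=0$.

There are two difficulties in Theorem \ref{T:small}. The elastic interaction decays only like $1/|x|$, so the contact spots cannot be treated one at a time. Moreover, $K$ is a derivative, and $\ub$ varies so slowly that its asymptotic behaviour alone does not give the order of $K$. We resolve the first difficulty by showing that local averages of $u$ have a very small Lipschitz constant as functions of the Gaussian field. This reduces \eqref{sig} to a problem with a short-range interaction and a deterministic separation. For that problem we prove that the load is a log-concave function of the separation, which turns bounds on the load into sharp bounds on its logarithmic derivative.

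Here is the plan. Section \ref{S:prelim} recalls the optimal stopping representation of $u$ and some Gaussian inequalities. Section \ref{S:screen} studies the short-range problem, and its central result is Theorem \ref{T:lc}. Theorems \ref{T:small}, \ref{T:large} and \ref{T:punch} are proved in Sections \ref{S:small}, \ref{S:large} and \ref{S:punch} respectively.

Several of our tools come from elsewhere. Adding a small mass term is a standard device in stochastic homogenisation \cite{PV}; for the homogenisation of thin obstacles in a different regime see \cite{CM}. Penalisation by stopping at Poisson times appears in \cite{DW}. The estimates for high peaks in Lemma \ref{L:size} are of the type introduced by Pickands \cite{Pi}. The change of measure in Section \ref{S:punch} is familiar from the study of persistence probabilities, see \cite{Mo,AD}.

\section{Preliminaries}\label{S:prelim}

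We write $B_r(x)$ for the closed disc, $B_r=B_r(0)$ and $\langle x\rangle=1+|x|$. Let $\X$ be the separable Banach space of continuous functions on $\R^2$ which are $o(|x|^{1/4})$ at infinity, with norm $\sup\langle x\rangle^{-1/4}|h(x)|$. We denote by $T_y$ the convolution with the Poisson kernel
\[
P_y(x)=\frac{y}{2\pi(|x|^2+y^2)^{3/2}},
\]
and by $(X_y)_{y\ge0}$ the associated Cauchy process started at $0$. Its generator is $-(-\Delta)^{1/2}$. The symbols $\bP,\bE$ refer to this process, and $\PP,\E$ to the surface, which is independent of it. Stopping times may depend on the surface and may use additional independent randomness.

By scaling, $\bE\sup_{y\le 2^j}\langle X_y\rangle^{3/4}\le C2^{3j/4}$ for $j\ge0$. Using $(z-m)_+\le z^3/m^2$ for $z,m>0$ on each dyadic time interval, we obtain
\begin{equation}\label{integ}
\bE\sup_{y\ge0}\big(A\langle X_y\rangle^{1/4}-y\big)<\infty\qquad\text{for every }A>0 .
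\end{equation}
A solution of \eqref{sig} is a continuous function $u\ge h$, with $u=O(|x|^{1/4})$, such that the distribution $(-\Delta)^{1/2}u+p$ is non-negative and vanishes on $\{u>h\}$.

\begin{lemma}\label{L:stop}
For $h\in\X$ and $p>0$ the unique solution of \eqref{sig} is
\begin{equation}\label{rep}
u(x)=\sup_{\tau}\ \bE\big[h(x+X_\tau)-p\tau\big],
\end{equation}
where $\tau$ ranges over integrable stopping times. The process $Z_y=u(x+X_y)-py$ is a supermartingale, and it is a martingale up to the first time $\tau^*$ at which $x+X_y\in\{u=h\}$.
\end{lemma}

\begin{proof}
By \eqref{integ} the function \eqref{rep} is finite and has the required growth. Also by \eqref{integ}, when $x$ and $h$ stay in bounded sets we may restrict to stopping times for which $\bE\tau$, and hence $\bE\langle X_\tau\rangle^{1/4}$, stays bounded. Thus $u(x)$ is continuous in $(x,h)\in\R^2\times\X$. The assertions about $Z$ are the basic theorem of optimal stopping, see \cite[Chapter 3]{Sh}. By Dynkin's formula and mollification, for a continuous majorant of $h$ with this growth they are equivalent to \eqref{sig}.

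If $\tilde u$ is another solution, the supermartingale property gives $\tilde u\ge u$. The martingale property gives $\tilde u(x)=\bE[\tilde u(x+X_{\tau^*\wedge n})-p(\tau^*\wedge n)]$, where now $\tau^*$ refers to $\tilde u$. By \eqref{integ} this forces $\bE\tau^*<\infty$, and Fatou's lemma yields $\tilde u\le u$.
\end{proof}

Formula \eqref{rep} shows that $u(x)$ is convex and positively homogeneous in $(h,p)$, and non-increasing in $p$. We will need two facts about the paths of $X$.

\begin{lemma}\label{L:path}
\emph{(i)} If $g\ge0$ is a continuous stationary random field independent of $X$, then for every time interval $I$ and every $a>0$
\[
\E\,\bE\sup_{y\in I}g(X_y)\le C\Big(1+\frac{|I|}a\Big)\,\E\sup_{B_a}g .
\]
\emph{(ii)} The probability that $X$ visits a given disc of radius $r$ after time $y$ is at most $Cr/y$.
\end{lemma}

\begin{proof}
(i) Let $\tau_0$ be the left end of $I$, and let $\tau_{i+1}$ be the first time after $\tau_i$ at which $X$ leaves $B_a(X_{\tau_i})$. The variables $(\tau_{i+1}-\tau_i)/a$ are positive and independent, with a common law that does not depend on $a$. So the expected number of $\tau_i$ in $I$ is at most $C(1+|I|/a)$. The corresponding discs cover the path and are independent of $g$.

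(ii) After such a visit, $X$ spends an expected time at least $cr$ in the concentric disc of radius $2r$. Since $P_y\le1/(2\pi y^2)$, the total expected time spent there after time $y$ is at most $2r^2/y$.
\end{proof}

Let $\HH$ be the Cameron--Martin space of $h$. Every $k\in\HH$ satisfies
\begin{equation}\label{cm}
\Big|\sum_i\alpha_ik(x_i)\Big|\le\|k\|_{\HH}\,\Big\|\sum_i\alpha_ih(x_i)\Big\|_{L^2(\PP)},
\end{equation}
and in particular $|k|\le\|k\|_\HH$. We use the following classical results.

\begin{itemize}
\item[(G1)] If $\Psi:\X\to\R$ is measurable and $|\Psi(h+k)-\Psi(h)|\le L\|k\|_\HH$ for all $k\in\HH$, then $\Psi$ is integrable and $\PP(|\Psi-\E\Psi|>z)\le2e^{-z^2/2L^2}$. See \cite[Section 4.5]{Bog}.
\item[(G2)] If $g$ is a continuous random function on $B_1$ and, for some $\alpha>0$,
\[
\PP(|g(x)-g(x')|>z)\le2\exp\big(-z^2/(2L^2|x-x'|^{2\alpha})\big),
\]
then $\PP(\sup_{B_1}|g-g(0)|>z)\le C_\alpha e^{-c_\alpha z^2/L^2}$. This is Dudley's bound, see \cite[Section 8.1]{V}.
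\item[(G3)] If $S\subset\X\times\R^n$ is open and convex, then $z\mapsto\PP((h,z)\in S)$ is log-concave \cite{Bor}. Marginals of log-concave functions on $\R^n$ are log-concave \cite{Pr}.
\end{itemize}

By (G2) and the Borel--Cantelli lemma, $h\in\X$ almost surely. By \eqref{rep} and (G1), $u$ is a stationary field with Gaussian tails, and $\ub(p)=\E u(0)$.

\section{Log-concavity for the screened problem}\label{S:screen}

Fix $R\ge1$, and let $\zeta$ be an exponential time with mean $R$, independent of everything else. For a level $s\in\R$ we set
\[
v_s(x)=\sup_\tau\bE\big[(h(x+X_\tau)-s)\one_{\tau<\zeta}\big]=\sup_\tau\bE\big[e^{-\tau/R}(h(x+X_\tau)-s)\big],
\]
where $\tau=\infty$ is allowed and has payoff $0$. This is the solution of the obstacle problem for the operator $(-\Delta)^{1/2}+1/R$ with obstacle $h-s$. Its mean contact pressure is
\[
f_R(s)=\frac1R\,\E\,v_s(0).
\]
The function $f_R$ is finite by Lemma \ref{L:path}, and it is non-increasing. As an average of suprema of affine functions it is convex. The useful fact is that its logarithm bends the other way.

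\begin{theorem}\label{T:lc}
The function $f_R$ is log-concave on $\R$.
\end{theorem}

\begin{proof}
Take an independent Poisson process of rate $1/\ve$. Define $v^\ve_s$ like $v_s$, but allow stopping only at its arrival times. Then $0\le v_s^\ve\le v_s$. If we delay a given stopping time until the next arrival, its payoff converges to the original one as $\ve\to0$, by right-continuity of the paths and dominated convergence. Hence $v_s^\ve(0)\to v_s(0)$ and $\E v_s^\ve(0)\to\E v_s(0)$.

Let $e$ be the first arrival time. The dynamic programming equation is
\[
v^\ve_s(0)=\bE\Big[e^{-e/R}\,\big(v_s^\ve+(h-s-v^\ve_s)_+\big)(X_e)\Big].
\]
We average over the surface. By stationarity, and since the discount factor has mean $R/(R+\ve)$, we find
\begin{equation}\label{pen}
\frac1R\,\E v_s^\ve(0)=\frac1\ve\,\E\big(h(0)-s-v_s^\ve(0)\big)_+=\frac1\ve\int_0^\infty\PP\big(h(0)-s-v^\ve_s(0)>z\big)\,dz .
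\end{equation}
Now $v_s^\ve(0)$ is a finite-valued supremum of continuous linear functions of $(h,s)\in\X\times\R$, so it is convex and continuous. Therefore the set
\[
\{(h,s,z):\ h(0)-s-v^\ve_s(0)>z\}
\]
is open and convex. By (G3) the integrand in \eqref{pen} is log-concave in $(s,z)$, and the integral is log-concave in $s$. We conclude by letting $\ve\to0$.
\end{proof}

We next find the size of $f_R$. The monotonicity of $r^{-H}\omega(r)$ gives
\begin{equation}\label{a}
t^{-1/H}\le a(t)\le1,\qquad 1\le\frac{a(t')}{a(t)}\le\Big(\frac t{t'}\Big)^{1/H}\quad\text{for }1\le t'\le t .
\end{equation}

\begin{lemma}\label{L:size}
Let $N\ge1$ be universal and $R=t^N$. If $t$ exceeds a universal constant, then
\[
f_R(s)\asymp\frac{e^{-s^2/2}}{t^2\,a(t)}\qquad\text{for }|s-t|\le2 .
\]
\end{lemma}

\begin{proof}
Write $a=a(t)$ and $\kappa(x)=\E\,h(0)h(x)$, so that $1-\kappa(x)\asymp\omega(|x|)^2$.

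\medskip

\noindent\emph{Step 1: the upper bound.} We decompose $h(x)=\kappa(x)\xi+g(x)$, where $\xi=h(0)$. The field $g$ is independent of $\xi$ and vanishes at $0$. Its increments have variance no larger than those of $h$, so that for $x,x'\in B_1$
\[
\|g(ax)-g(ax')\|_{L^2(\PP)}\le Ct^{-1}|x-x'|^H .
\]
By (G2) the variable $Y=s\sup_{B_a}g\ge0$ satisfies $\PP(Y>z)\le Ce^{-cz^2}$. For large $t$ we have $0\le\kappa\le1$ on $B_a$, and thus $\sup_{B_a}h\le\xi_++Y/s$.

On the event $\{Y\le s^2/2\}$ we integrate first in $\xi$, using $\E(\xi-z)_+\le z^{-2}e^{-z^2/2}$ with $z=s-Y/s$. The complementary event contributes at most $Ce^{-cs^4}$. This gives
\[
\E\Big(\sup_{B_a}h-s\Big)_+\le Cs^{-2}e^{-s^2/2}\,\E e^{Y}+Ce^{-cs^4}\le Ct^{-2}e^{-s^2/2}.
\]
Since $v_s(0)\le\bE\sup_{y<\zeta}(h(X_y)-s)_+$ and $R\ge a$, the upper bound follows from Lemma \ref{L:path}(i).

\medskip

\noindent\emph{Step 2: the lower bound.} Let $s'=s+1/t$ and $\pi_0=\PP(\xi>s')\asymp t^{-1}e^{-s^2/2}$. Consider the occupation time
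\[
L=\int_0^\zeta\one_{\{h(X_y)>s'\}}\,dy .
\]
Stopping at the first entrance into $\{h\ge s'\}$ shows that $v_s(0)\ge t^{-1}\bP(L>0)$. We have $\E\bE L=R\pi_0$ and
\[
\E\bE L^2=2R\int_{\R^2}G_R(x)\,\PP\big(h(0)>s',\,h(x)>s'\big)\,dx,\qquad G_R=\int_0^\infty e^{-y/R}P_y\,dy .
\]
The sum $h(0)+h(x)$ has variance $2(1+\kappa)$, and $\frac1{1+\kappa}\ge\frac12+\frac{1-\kappa}4$. Hence the probability in the integral is at most $C\pi_0\exp(-ct^2\omega(|x|)^2)$. Moreover $G_R(x)\le1/(2\pi|x|)$, $\int G_R=R$, and $t\,\omega(r)\ge(r/a)^H$ for $a\le r\le1$. Therefore
\[
\E\bE L^2\le CR\pi_0\Big(a+\int_a^1e^{-c(r/a)^{2H}}dr+Re^{-ct^2}\Big)\le CR\pi_0a,
\]
where we used \eqref{a} in the last step. By the Cauchy--Schwarz inequality $\E\bP(L>0)\ge cR\pi_0/a$, and so $f_R(s)\ge c\pi_0/(ta)$.
\end{proof}

\begin{corollary}\label{C:slope}
Under the assumptions of Lemma \ref{L:size}, every difference quotient of $\log f_R$ on $[t-1,t+1]$ equals $-t+O(1)$.
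\end{corollary}

\begin{proof}
By Theorem \ref{T:lc} it lies between the difference quotients over $[t+1,t+2]$ and over $[t-2,t-1]$. By Lemma \ref{L:size} both are $-t+O(1)$.
\end{proof}

\section{The law at small loads}\label{S:small}

We return to the solution $u$ of \eqref{sig}. With $R$ and $\zeta$ as above, we define the \emph{local level}
\[
\la(x)=\bE\,u(x+X_\zeta)-pR,\qquad\bar\la=\E\la(0)=\ub(p)-pR .
\]
Our first observation is that $u-\la$ solves the screened problem in which the constant $s$ is replaced by the function $\la$.

\begin{lemma}\label{L:id}
One has $\displaystyle (u-\la)(0)=\sup_\tau\bE\big[(h-\la)(X_\tau)\one_{\tau<\zeta}\big]$.
\end{lemma}

\begin{proof}
Let $Z$ be as in Lemma \ref{L:stop} with $x=0$, so that $\la(0)=\bE Z_\zeta$. Let $\tau$ be a stopping time. By optional stopping, the strong Markov property and the lack of memory of $\zeta$,
\[
(u-\la)(0)\ge\bE\big[Z_{\tau\wedge\zeta}-Z_\zeta\big]=\bE\big[(u-\la)(X_\tau)\one_{\tau<\zeta}\big]\ge\bE\big[(h-\la)(X_\tau)\one_{\tau<\zeta}\big].
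\]
Both inequalities are equalities for $\tau=\tau^*$.
\end{proof}

The next lemma shows that $\la$ is almost constant, whatever the load. The reason is that a Cameron--Martin function of norm one can be large only on a few discs, and the process $X$ is unlikely to find them after time $\zeta$.

\begin{lemma}\label{L:conc}
Let $\gamma=(6+2/\beta)^{-1}$. For all $p>0$, $R\ge1$ and $z>0$,
\[
\PP\Big(\sup_{B_1}|\la-\bar\la|>z\Big)\le C\exp\big(-cR^{2\gamma}z^2\big).
\]
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $\|k\|_\HH=1$. We claim that
\begin{equation}\label{lip}
\bE\sup_{y\ge\zeta}|k(X_y)|\le CR^{-\gamma}.
\end{equation}
Set $\theta=R^{-\gamma}$ and define $r$ by $Mr^{-\beta}=\theta^2/2$. Suppose that $x_1,\dots,x_n\in\{|k|>\theta\}$ have mutual distances at least $r$. From \eqref{cm}, with $\alpha_i$ the sign of $k(x_i)$, and from \eqref{hyp}, we get $n^2\theta^2\le n+n^2\theta^2/2$. Thus $n\le2\theta^{-2}$, and $\{|k|>\theta\}$ is covered by at most $2\theta^{-2}$ discs of radius $r$. By Lemma \ref{L:path}(ii), each of them is visited after time $\zeta$ with probability at most $\bE\min\{1,Cr/\zeta\}\le C(r/R)^{1/2}$. Since $|k|\le1$, the left-hand side of \eqref{lip} is at most
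\[
\theta+C\theta^{-2-1/\beta}R^{-1/2}\le CR^{-\gamma}.
\]

\medskip

\noindent\emph{Step 2.} By \eqref{rep}, replacing $h$ by $h+k$ changes $u(x)$ by at most $\bE\sup_y|k(x+X_y)|$. By the Markov property and \eqref{lip}, it changes $\la(0)$ by at most $CR^{-\gamma}\|k\|_\HH$. Hence (G1) gives the asserted bound for $|\la(0)-\bar\la|$.

Next, $\|P_y(\cdot-x)-P_y(\cdot-x')\|_{L^1}\le C(|x-x'|/y)^{1/2}$, and each value of $u$ changes by at most $\|k\|_\HH$. So $\la(x)-\la(x')$ changes by at most $C(|x-x'|/R)^{1/2}\|k\|_\HH$. It has mean zero by stationarity. From (G1) and (G2) we obtain
\[
\PP\Big(\sup_{B_1}|\la-\la(0)|>z\Big)\le Ce^{-cRz^2}.
\]
As $2\gamma\le1$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:small}]
Given a small $p$, choose $t\ge1$ such that
\begin{equation}\label{t}
p=\frac{e^{-t^2/2}}{t^2a(t)} .
\end{equation}
By \eqref{a} such a $t$ exists and $t=\sqrt{2\log(1/p)}+O(1)$. In particular $t$ is as large as we wish if $p_0$ is small. We fix
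\[
R=t^{5/\gamma},\qquad\eta=t^{-3},\qquad f=f_R .
\]

\noindent\emph{Step 1: comparison with the screened problem.} Let $p'\in[p/2,2p]$, and let $u$, $\la$, $\bar\la$ correspond to the load $p'$. Set $g=(|\la-\bar\la|-\eta)_+$. Since $R^{2\gamma}\eta^2=t^4$, Lemmas \ref{L:conc} and \ref{L:path}(i) give
\[
\E\,\bE\sup_{y<\zeta}g(X_y)\le CRe^{-ct^4}.
\]
We have $\bar\la-\eta-g\le\la\le\bar\la+\eta+g$, so Lemma \ref{L:id} yields
\[
v_{\bar\la+\eta}(0)-\bE\sup_{y<\zeta}g(X_y)\ \le\ (u-\la)(0)\ \le\ v_{\bar\la-\eta}(0)+\bE\sup_{y<\zeta}g(X_y).
\]
The middle term has mean $p'R$. For large $t$ we have $Ce^{-ct^4}\le\eta p'$, by \eqref{t}. Taking expectations and dividing by $R$, we find
\begin{equation}\label{sand}
f(\bar\la+\eta)\le(1+\eta)p',\qquad f(\bar\la-\eta)\ge(1-\eta)p' .
\end{equation}

\medskip

\noindent\emph{Step 2: the separation.} Lemma \ref{L:size} gives $f(t)\asymp p$. By Corollary \ref{C:slope}, $f$ is strictly decreasing on $(t-1,t+1)$, and its range there contains $[p/4,4p]$. On this interval the inverse function $\phi$ satisfies
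\begin{equation}\label{inv}
\phi=t+O(1/t),\qquad\phi(p_1)-\phi(p_2)=\frac{\log(p_2/p_1)}{t+O(1)} .
\end{equation}
Since $f$ is non-increasing on all of $\R$, \eqref{sand} implies
\[
\phi\big((1+\eta)p'\big)-\eta\le\bar\la\le\phi\big((1-\eta)p'\big)+\eta .
\]
Also $\ub(p')-\bar\la=p'R\le\eta$. Consequently
\begin{equation}\label{close}
\ub(p')=\phi(p')+O(t^{-3})\qquad\text{for all }p'\in[p/2,2p].
\end{equation}
In particular $\ub(p)=t+O(1/t)$. Together with \eqref{t} and \eqref{a}, this proves the first relation in \eqref{main}.

\medskip

\noindent\emph{Step 3: the stiffness.} Let $p_\pm=p(1\pm1/t)$. From \eqref{inv} and \eqref{close},
\[
\ub(p)-\ub(p_\pm)=\pm t^{-2}+O(t^{-3}).
\]
By convexity, both one-sided derivatives of $\ub$ at $p$ lie between the difference quotients over $[p_-,p]$ and over $[p,p_+]$. Therefore
\[
-\ub'(p)=\frac{1+O(1/t)}{pt},
\]
that is, $K/p=t+O(1)=\ub+O(1)$. This completes the proof.
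\end{proof}

\section{Intermediate and large loads}\label{S:large}

For a continuous, centred, stationary Gaussian field $g$, we write $\ub[g;p]$ for the mean separation with obstacle $g$ and load $p$. Formula \eqref{rep} and the scaling of $X$ give
\begin{equation}\label{sub}
\ub[g_1+g_2;p_1+p_2]\le\ub[g_1;p_1]+\ub[g_2;p_2],\qquad\ub[\alpha g(\cdot/r);p]=\alpha\,\ub[g;pr/\alpha].
\end{equation}
Since $T_yg\to g$ in $\X$ as $y\to0$, Fatou's lemma applied to the gap gives
\begin{equation}\label{fatou}
\ub[g;p]\le\liminf_{y\to0}\ub[T_yg;p].
\end{equation}
We first treat surfaces with a single length scale. Gradients are understood in the mean square sense.

\begin{lemma}\label{L:single}
If $\E g(0)^2\le1$ and $\E|\nabla g(0)|^2\le1$, then for all $p>0$
\[
\ub[g;p]\le C\psi(p),\qquad\text{where }\ \psi(p)=e^{-cp^2}\sqrt{\log(2+1/p)} .
\]
\end{lemma}

\begin{proof}
By \eqref{fatou} we may replace $g$ by $T_yg$. Then $g_1=(-\Delta)^{1/2}g$ is a continuous Gaussian field with variance at most $1$, and Dynkin's formula applies. For every stopping time $\tau$,
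\[
g(X_\tau)-p\tau\le\Big(g(X_{\tau\wedge1})-\frac p2(\tau\wedge1)\Big)+2\sup_{y\ge1}\Big(|g(X_y)|-\frac{py}4\Big)_+ .
\]
The $\bE$-expectation of the first term is at most $g(0)+\bE\int_0^1(|g_1(X_y)|-p/2)_+dy$. This bound does not depend on $\tau$, and its mean over the surface is at most $Ce^{-cp^2}$. For the second term we apply Lemma \ref{L:path}(i) on each interval $[n,n+1]$, and then (G2). For any $\ell\ge0$ we find that its mean is at most
\[
2\ell+C\sum_{n\ge1}\E\Big(\sup_{B_1}|g|-\ell-\frac{pn}4\Big)_+\le2\ell+C\sum_{n\ge1}e^{-c\ell^2-cp^2n^2}.
\]
We take $\ell=0$ if $p\ge1$, and $\ell=C\sqrt{\log(2/p)}$ if $p<1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:large}]
For $p\ge p_0/2$ we set
\[
\rho=\max\big\{b,\ \min\{1,p^{-\frac1{1-H}}\}\big\},\qquad z=p\rho^{1-H}.
\]
Thus $z=p$ for $p\le1$, $z=1$ for $1\le p\le\sigma$, and $z=p/\sigma$, $\rho=b$ for $p\ge\sigma$. It suffices to prove
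\begin{align}
c\rho^He^{-Cz^2}&\le\ub(p)\le C\rho^He^{-cz^2}&&\text{for }p\ge p_0/2,\label{U}\\
c\rho\, e^{-Cz^2}&\le-\ub'(p)\le C\rho\, e^{-cz^2}&&\text{for }p\ge p_0 .\label{Up}
\end{align}
Let $\mathcal C$ be the spectral measure of $h$. Averaging $1-\cos q\cdot x$ over $|x|=r$ and using \eqref{hyp}, we have
\begin{equation}\label{spec}
\int\min\{1,r^2|q|^2\}\,d\mathcal C(q)\asymp\omega(r)^2 .
\end{equation}

\noindent\emph{Step 1: the lower bound in \eqref{U}.} The choices $\tau=0$ and $\tau=\rho$ in \eqref{rep} give
\[
\ub(p)\ge\E\big(T_\rho h(0)-h(0)-p\rho\big)_+ .
\]
By \eqref{spec}, the centred Gaussian variable $T_\rho h(0)-h(0)$ has standard deviation comparable to $\omega(\rho)=\rho^H$. Since $p\rho=z\rho^H$, the bound follows.

\medskip

\noindent\emph{Step 2: the upper bound in \eqref{U}.} Let $r_j=2^{-j}$, $h_0=T_1h$, and $h_j=T_{r_j}h-T_{2r_j}h$ for $j\ge1$. By \eqref{spec},
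\begin{equation}\label{band}
\|h_j(0)\|_{L^2(\PP)}+r_j\|\nabla h_j(0)\|_{L^2(\PP)}\le Cr_j^H .
\end{equation}
If $b>0$ we stop at the index $J$ with $b/2<r_J\le b$, and we add the remainder $h-T_{r_J}h$ to $h_J$. This preserves \eqref{band}, because letting $r\to0$ in \eqref{spec} gives $\int|q|^2d\mathcal C\le C\sigma^2$. If $b=0$ we keep all indices and use \eqref{fatou}.

Let $\theta=(1-H)/2$. We distribute the load by setting $p_j=cp\min\{r_j/\rho,\rho/r_j\}^\theta$, with $c$ so small that $\sum p_j\le p$. By \eqref{sub} and Lemma \ref{L:single},
\[
\ub(p)\le C\sum_{r_j\ge\rho}r_j^H\,\psi\big(cz(r_j/\rho)^{\theta}\big)+C\sum_{r_j<\rho}r_j^H\,\psi\big(cz(r_j/\rho)^{3\theta}\big).
\]
As $z\ge p_0/2$, the first sum is at most $C\rho^He^{-cz^2}$. If $z\le1$, the second sum is at most $C\rho^H$. If $z>1$, then $\rho=b$, and the second sum has at most one term, for which $r_j>\rho/2$. This proves \eqref{U}.

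\medskip

\noindent\emph{Step 3: proof of \eqref{Up}.} By convexity, for every $L>1$,
\[
\frac{\ub(p)-\ub(Lp)}{Lp}\le-\ub'(p)\le\frac{2\,\ub(p/2)}p .
\]
Halving $p$ changes $\rho$ and $z$ by bounded factors, and $\rho^H/p=\rho/z$. So the upper bound follows from \eqref{U}. The lower bound follows as well, once we find a universal $L$ with $\ub(Lp)\le\ub(p)/2$.

Let $\rho',z'$ correspond to the load $Lp$. If $z>1$, then $\rho'=\rho$ and $z'=Lz$, and the claim is clear from \eqref{U}. If $z\le1$, we use $(\rho'/\rho)^{1-H}=z'/(Lz)$ to get
\[
\ub(Lp)\le C\rho^H\Big(\frac{z'}{Lz}\Big)^{\frac H{1-H}}e^{-cz'^2}\le CL^{-\frac H{1-H}}\,\ub(p),
\]
and again a large $L$ works.
\end{proof}

\section{The punch of finite size}\label{S:punch}

In this section the constants may depend on $D$ and on the law of $h$. Write $h^*=\max_Dh$. By the domination principle for the kernel $1/|x|$, see \cite{L}, the pressure has the smallest potential, and hence the smallest mass, among all measures satisfying \eqref{punch}. Thus
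\begin{equation}\label{F}
F(d)=\min\big\{\nu(\R^2):\ \nu\ge0,\ G\nu\ge h-h^*+d\ \text{ on }D\big\}.
\end{equation}
It follows that $F$ is convex and non-decreasing, with $F(0)=0$. The main point is that few discs are needed to cover the set where $h$ is close to its maximum.

\begin{lemma}\label{L:cover}
Let $N(d)$ be the least number of discs of radius $r=d^{1/H}$ which cover the set $\{x\in D: h(x)\ge h^*-d\}$. For every $\theta\in(0,1)$ and $d\le1$ one has $\E N(d)\le C_\theta\,r^{-2\theta}$.
\end{lemma}

\begin{proof}
Fix a real Schwartz function $\varphi$, with $\varphi(0)=1$, whose Fourier transform is supported in $\{1\le|q|\le2\}$. Choose $c_1<1<C_1$ such that $\varphi\ge3/4$ on $B_{c_1}$ and $\varphi\le1/4$ outside $B_{C_1}$. Cover $D$ by at most $Cr^{-2}$ discs $B_{c_1r}(x_i)$, with centres on a square grid of side $c_1r$, and set
\[
k_i(x)=4d\,\varphi\big((x-x_i)/r\big).
\]
The lower bound on the spectral density gives $k_i\in\HH$ and $\|k_i\|_\HH\le Cdr^{-H}=C$.

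Let $E_i$ be the event that $h\ge h^*-d$ at some point of $D\cap B_{c_1r}(x_i)$. Let $S_i\subset\X$ be the set of functions all of whose maximum points over $D$ lie in $B_{C_1r}(x_i)$. On $E_i$ the function $h+k_i$ reaches the value $h^*+2d$ in $D$, while it is at most $h^*+d$ on $D\setminus B_{C_1r}(x_i)$. Hence $h+k_i\in S_i$. The Cameron--Martin formula and H\"older's inequality give
\[
\PP(E_i)\le\PP(h+k_i\in S_i)\le e^{\|k_i\|_\HH^2/(2\theta)}\ \PP(h\in S_i)^{1-\theta}.
\]
The discs $B_{C_1r}(x_i)$ have bounded overlap, so $\sum_i\PP(h\in S_i)\le C$. Another application of H\"older's inequality yields $\E N(d)\le\sum_i\PP(E_i)\le C_\theta r^{-2\theta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:punch}]
Place a mass $2\pi rd$ at the centre of each of the $N(d)$ discs in Lemma \ref{L:cover}. The resulting measure is admissible in \eqref{F}, so $F(d)\le2\pi N(d)\,d^{1+1/H}$. By Markov's inequality and the Borel--Cantelli lemma, almost surely $N(d)\le d^{-3\theta/H}$ for all small dyadic $d$. Since $F$ is monotone and $\theta$ is arbitrary, $F(d)\le d^{1+1/H-o(1)}$.

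For the opposite bound, let $H'<H$. Almost surely $h$ is H\"older continuous on $D$ with exponent $H'$. Hence, for small $d$, we have $h\ge h^*-d/2$ on some disc contained in $D$ of radius $r'=c'd^{1/H'}$, where $c'>0$ is random. The average of $G\nu$ over this disc is at most $\nu(\R^2)/(\pi r')$. By \eqref{F} this gives $F(d)\ge\pi r'd/2$.

We have proved that $F(d)=d^{1+1/H+o(1)}$. Convexity gives $F(d)/d\le F'(d)\le F(2d)/d$, and therefore
\[
F'(d)=d^{\frac1H+o(1)}=F(d)^{\frac1{1+H}+o(1)} .\qedhere
\]
\end{proof}

\end{document}
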